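\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\title[$\O$-acyclic varieties with good reduction everywhere]{$\O$-acyclic varieties of arbitrary index with good reduction everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14C30, 14G12, 14J28}
\keywords{Index, $0$-cycles, good reduction, vanishing cycles, Enriques surfaces}

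\begin{document}

\begin{abstract}
We prove that every positive integer is the index of a smooth projective family of $\O$-acyclic varieties over any prescribed hyperbolic complex curve, and over any elliptic curve with transcendental $j$-invariant. Over an elliptic curve, index two is already attained by a family of Enriques surfaces without singular fibers. We also write down an Enriques surface over $\Q(t)$ which has index two over $\C(t)$ and good reduction outside four points. These results strengthen a theorem of Ottem and Suzuki.
\end{abstract}
\maketitle

\section{Introduction}

A smooth projective geometrically connected variety $Y$ is \emph{$\O$-acyclic} if $H^i(Y,\O_Y)=0$ for $i>0$. Serre asked Grothendieck whether this condition forces a rational point when the ground field is the function field of a complex curve \cite[p.~152]{CS}. Rational connectedness does \cite{GHS}, but $\O$-acyclicity does not, as the Enriques surfaces of Graber--Harris--Mazur--Starr \cite{GHMS}, Lafon \cite{L} and Starr \cite{S} show. Esnault (see \cite{S}) and Colliot-Th\'el\`ene--Voisin \cite[Question 7.9]{CTV} then raised the same problem for the \emph{index} $I(Y)$, the greatest common divisor of the degrees of the closed points of $Y$. Ottem and Suzuki \cite{OS} solved it by constructing pencils of Enriques surfaces whose generic fiber has even index.

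Those pencils have many singular fibers, and the proof depends on them: it compares the degree of a multi-section with its intersection numbers with components of reducible fibers. This suggests the following question.

\begin{q}\label{q}
Let $U$ be a smooth connected complex curve and $n$ a positive integer. Is there a smooth projective morphism $X\to U$ with $\O$-acyclic fibers whose generic fiber $X_\eta$ has index $n$?
\end{q}

When $U$ is projective, no degeneration at all is allowed. Our main result is that the answer is positive for all $n$ and almost all $U$. Recall that a curve of genus $g$ with $s$ punctures is \emph{hyperbolic} if $2g-2+s>0$. By an \emph{isotrivial family} over $U$ we mean a quotient $(T\times U')/G\to U$, where $U'\to U$ is a finite \'etale Galois cover with group $G$, and $T$ is a smooth projective complex variety with an action of $G$. Such a morphism is smooth and projective.

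\begin{thm}[=Theorem \ref{main}]\label{T1}
Let $n$ be a positive integer. Let $U$ be either a hyperbolic complex curve, or an elliptic curve whose $j$-invariant is not integral over $\Z[1/p]$ for any prime $p\mid n$. Then there is an isotrivial family $X\to U$ of $\O$-acyclic varieties with $I(X_\eta)=n$.
\end{thm}

Thus every index occurs, with no singular fibers, over every projective curve of genus at least two and over every elliptic curve with transcendental $j$-invariant. Every index also occurs over $\P^1$ with singular fibers only at $0,1,\infty$.

\begin{rem}\label{sharp}
The curves that are neither hyperbolic nor elliptic are $\P^1$, $\A^1$ and $\mathbb G_m$. Over these, every isotrivial family of $\O$-acyclic varieties has a section (Lemma \ref{fixed}). Over $\P^1$ and $\A^1$, every smooth projective family has one, by a theorem of Pieloch \cite[Theorem 1.1]{P}. So for isotrivial families Question \ref{q} is settled except over a countable set of elliptic curves, all with algebraic $j$-invariant. We do not settle it for these curves, nor for non-isotrivial families over $\mathbb G_m$.
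\end{rem}

The dimension of the fibers in Theorem \ref{T1} has to grow with $n$: by Hirzebruch--Riemann--Roch, the index of an $\O$-acyclic $d$-fold divides the denominator of the $d$-th Todd polynomial. We have not tried to minimize the dimension in general. For $n=2$, however, the method applies to Enriques surfaces.

\begin{thm}[=Theorems \ref{ell}, \ref{explicit}]\label{T2}
\leavevmode
\begin{enumerate}
\item Let $E$ be an elliptic curve with transcendental $j$-invariant, or the curve $y^2+y=x^3-x$. There is a smooth family of Enriques surfaces $X\to E$ with $I(X_\eta)=2$.
\item Put $t_1=t$, $t_2=t-7$, $t_3=t-17$ and $f=t_1t_2t_3^3$. The quotient of the surface
\begin{equation}\label{eq}
\begin{aligned}
fu^4+1+t_2t_3v_1^2+t_1t_3v_2^2+t_1t_2v_3^2&=0,\\
2fu^4-2+t_2t_3v_1^2-t_1t_3v_2^2&=0
\end{aligned}
\end{equation}
in $\A^4_{\Q(t)}$ by $(u,v_1,v_2,v_3)\mapsto(-u,-v_1,-v_2,v_3)$ is birational to an Enriques surface. Over $\C(t)$, this Enriques surface has index $2$ and good reduction outside $\{0,7,17,\infty\}$.
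\end{enumerate}
\end{thm}

For comparison, the examples over $\Q$ in \cite{OS} depend on general polynomials and on a prime supplied by Hilbert's irreducibility theorem.

The applications given in \cite{OS} to the Hasse principle and to the integral Hodge conjecture now extend to smooth fibrations. We write $Z^{2d}(X)$ for the group of integral Hodge classes of degree $2d$ modulo algebraic classes.

\begin{cor}[=Corollary \ref{cor}]
The varieties $X_\eta$ of Theorem \ref{T1} have rational points over all completions of $\C(U)$. If $U$ is projective and $d=\dim X_\eta$, then $Z^{2d}(X)$ surjects onto $\Z/n$.
\end{cor}

We describe the proof. Our fibers carry an \'etale cover with group $\Z/n$. Evaluating it on a closed point of $X_\eta$ of degree $e$, as in \cite[Section 5]{CTG} and \cite[Section 5]{OS}, gives a character $\varphi\colon H_1(U)\to\Z/n$. We keep the fiber fixed and degenerate the base. If the monodromy around a vanishing cycle is of a suitable kind, the value of $\varphi$ on that cycle depends only on $e$. We arrange two degenerations whose vanishing cycles agree modulo $n$, but on which these values are $0$ and $-e$. Hence $n\mid e$.

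For a product family, the vanishing of $\varphi$ on vanishing cycles is the argument of Benoist and Ottem \cite{BO}; it is related to an argument of Gabber \cite[Appendix]{CT1}, see \cite{CT2}. The strategy of playing a specialization against its conjugates comes from \cite{OS}, and reduction modulo primes is used as by Hassett--Tschinkel and Totaro \cite{To}. That \'etale covers of hyperbolic curves acquire bad reduction is known from anabelian geometry, through work of Raynaud, Mochizuki and Tamagawa; see \cite{Ta}. What we add is an obstruction for twisted families, and the $\O$-acyclic varieties with group actions to which it applies.

These varieties are constructed in Section \ref{S2}, and the obstruction in Section \ref{S3}. Section \ref{S4} supplies the vanishing cycles. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}, and the applications are in Section \ref{S7}.

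\medskip
\noindent{\bf Notation.} Varieties are over $\C$ unless stated otherwise. The letter $p$ denotes a prime. For a smooth connected curve $U$ we write $F=\C(U)$ and $\Gal_F=\Gal(\overline F/F)$. The group $H(U)=H_1(U,\Z_p)$ is the maximal abelian pro-$p$ quotient of the \'etale fundamental group $\pi_1(U)$; it is a free $\Z_p$-module. Valuations may have any rank, and need not be trivial on $\C$. The \emph{inertia group} of a valuation of $\overline F$ consists of the elements of $\Gal_F$ that preserve its valuation ring and act trivially on its residue field.

\section{Varieties with three commuting automorphisms}\label{S2}

In this section $n>1$ is a power of $p$. An automorphism of a product of projective spaces is \emph{monomial} if it permutes the homogeneous coordinates, possibly between factors, and multiplies them by roots of unity.

\begin{df}\label{model}
A \emph{model of level $n$} is an integral closed subvariety $Z$ of a product of projective spaces, with given equations, together with commuting monomial automorphisms $\iota,x,h$ of $p$-power order that preserve $Z$. We require that $\iota$ has order $n$, that $x^n=1$, and that, with
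\[
x_0=x,\qquad x_1=xh^n\iota,
\]
the following hold.
\begin{enumerate}
\item[(A)] For $i\in\{0,1\}$, $k\in\Z$ and $j\notin n\Z$, the automorphism $x_i^k\iota^j$ has no fixed point on $Z$.
\item[(B)] A resolution of singularities of $Y=Z/\langle\iota\rangle$ is $\O$-acyclic.
\end{enumerate}
A valuation of $\C$ is \emph{good} for $Z$ if the equations have coefficients in its valuation ring and (A) holds for the zero locus of the reduced equations.
\end{df}

We put $A=\langle\iota\rangle$ and $G=\langle\iota,x,h\rangle$. By (A), the group $A$ acts freely on $Z$ and the trivial valuation is good.

\subsection{Enriques surfaces}
Let $Z\subset\P^5$ be given by
\begin{equation}\label{K3}
u_0^2=u_1u_2,\quad u_1^2+u_2^2+v_1^2+v_2^2+v_3^2=0,\quad 2u_1^2-2u_2^2+v_1^2-v_2^2=0.
\end{equation}
For $i=1,2,3$, let $\varepsilon_i$ change the signs of $u_1,u_2,v_i$. Let $h$ multiply $u_0$ by $\sqrt{-1}$ and $u_1$ by $-1$. Put $\iota=\varepsilon_3$ and $x=\varepsilon_1\varepsilon_3$.

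\begin{prop}\label{enr}
This is a model of level $2$, and the minimal resolution of $Z/\langle\iota\rangle$ is an Enriques surface. Every valuation of residue characteristic different from $2$ and $3$ is good.
\end{prop}

\begin{proof}
On $\P^5$ we have $h^2=\varepsilon_1\varepsilon_2\varepsilon_3$, so $x_1=\varepsilon_2\varepsilon_3$. The automorphisms in (A) are therefore $\varepsilon_1,\varepsilon_2,\varepsilon_3$. In characteristic different from $2$ and $3$, the numbers $2,-2,1,-1,0$ are distinct. Hence at every solution of \eqref{K3} at least three of $u_1,u_2,v_1,v_2,v_3$ are nonzero. Write $\{i,j,k\}=\{1,2,3\}$. A fixed point of $\varepsilon_i$ satisfies either $u_1=u_2=v_i=0$, or $u_0=v_j=v_k=0$, in which case also $u_1u_2=0$. Both are impossible. This proves (A) and the last assertion.

The last two equations define a smooth quartic del Pezzo surface in $\P^4$. The surface $Z$ is its double cover branched along the smooth anticanonical curves $u_1=0$ and $u_2=0$, which meet transversally. So $Z$ has four nodes and its minimal resolution is a K3 surface, on which $\iota$ acts freely.
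\end{proof}

\subsection{Arbitrary level}

\begin{prop}\label{general}
Let $K\subset\C$ be a countable algebraically closed subfield. There is a model $Z$ of level $n$ such that every valuation of $K$ of residue characteristic different from $p$ extends to a valuation of $\C$ that is good for $Z$.
\end{prop}

The variety $Y$ will be obtained from an anticanonical pencil on a Fano variety by making two fibers multiple, as in a logarithmic transformation of a rational elliptic surface. We first work over an algebraically closed field $\kappa$ of characteristic different from $p$, with a primitive $n^2$-th root of unity $\zeta$.

Let
\[
\Gamma=\langle a\rangle\times\langle b\rangle\times\langle c\rangle\cong\Z/n\times\Z/n\times\Z/n^2.
\]
Let $\Lambda\cong(\Z/p)^3$ be its $p$-torsion subgroup, and put $\Lambda_0=\Lambda\cap\langle c\rangle$. Define a character $\psi$ of $\Gamma$ by $\psi(a)=\psi(b)=1$ and $\psi(c)=\zeta^n$. If $\psi(g)\ne1$, then $g^n$ is a nontrivial power of $c$. Thus
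\begin{equation}\label{socle}
\psi(g)\neq1\quad\Longrightarrow\quad\Lambda_0\subset\langle g\rangle .
\end{equation}

Consider $\P^{p^3-1}$ with coordinates $X_\chi$ indexed by the characters $\chi$ of $\Lambda$. Let $\tau\in\Lambda$ act by multiplying $X_\chi$ by $\chi(\tau)$. Let $V_1\subset \P^{p^3-1}$ be defined by
\[
\sum_\chi\lambda_{i\chi}X_\chi^p=0\qquad(1\le i\le p^2-1).
\]
We induce the action from $\Lambda$ to $\Gamma$ by setting
\[
V=\{v\colon\Gamma\to V_1\mid v(\tau g)=\tau v(g)\text{ for }\tau\in\Lambda,\ g\in\Gamma\},\qquad (gv)(g')=v(gg').
\]
A choice of representatives $g_1,\dots,g_N$ of $\Gamma/\Lambda$ identifies $V$ with $V_1^N\subset(\P^{p^3-1})^N$, and $\Lambda$ acts diagonally. The same formulas define a linear monomial action of $\Gamma$ on the homogeneous coordinates.

Let $M$ be the space of forms of multidegree $(p,\dots,p)$. Let $M_1\subset M$ be the subspace of invariant forms, and $M_\psi$ the subspace of forms with $Q(gv)=\psi(g)Q(v)$. If $s$ is a $\Lambda$-invariant form of degree $p$ on $\P^{p^3-1}$, then
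\[
\Nm(s)=\prod_{i=1}^Ns(v(g_i))
\]
belongs to $M_1$. Finally, let $\Sigma\subset V$ be the union of the fixed loci $V^\tau$ for $\tau\in\Lambda\setminus\Lambda_0$.

\begin{lem}\label{forms}
Assume that all maximal minors of $(\lambda_{i\chi})$ are nonzero.
\begin{enumerate}
\item $V$ is a smooth Fano variety of even dimension with $-K_V=\O(p,\dots,p)$. The set $\Sigma$ is finite and nonempty.
\item $M_1$ has no base point on $V$.
\item A general element of $M_\psi$ vanishes nowhere on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each point of $V_1$ has at least $p^2$ nonzero coordinates. By the Jacobian criterion, $V_1$ is a smooth complete intersection. Its dimension $p^3-p^2$ is even and positive, and $-K_{V_1}=\O(p)$.

Let $1\ne\tau\in\Lambda$. Then $V_1^\tau$ is the disjoint union of sets $\Phi_\omega$, for $\omega\in\mu_p$, where $\Phi_\omega$ consists of the points supported on the $p^2$ coordinates $X_\chi$ with $\chi(\tau)=\omega$. On $\Phi_\omega$ these coordinates are all nonzero, and the equations determine their $p$-th powers up to a common scalar. So $V^\tau=(V_1^\tau)^N$ is finite and nonempty.

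(2) Given $v\in V$, a general linear combination $s$ of the $X_\chi^p$ is nonzero at every $v(g_i)$. Then $\Nm(s)$ is nonzero at $v$.

(3) It is enough to fix $\tau\in\Lambda\setminus\Lambda_0$ and find an element of $M_\psi$ without zeros on $V^\tau$. Choose a character $\theta$ of $\Lambda$ that is trivial on $\tau$ and nontrivial on $\Lambda_0$. For each $\omega$ choose $\chi_\omega$ with $\chi_\omega(\tau)=\omega$. By the proof of (1), there are constants $e_\omega$ such that the formula
\[
\nu=e_\omega X_{\chi_\omega\theta}/X_{\chi_\omega}\quad\text{on }\Phi_\omega
\]
defines a map $\nu\colon V_1^\tau\to\mu_p$. It satisfies $\nu(\tau'y)=\theta(\tau')\nu(y)$ for $\tau'\in\Lambda$. Put
\[
s_k=\sum_\omega e_\omega^kX_{\chi_\omega\theta}^kX_{\chi_\omega}^{p-k}\qquad(0\le k<p).
\]
The form $s_0$ is $\Lambda$-invariant and has no zero on $V_1^\tau$, and $s_k=\nu^ks_0$ on $V_1^\tau$.

Let $\Omega\cong\mu_p^N$ be the $\Gamma$-set of maps $f\colon\Gamma\to\mu_p$ with $f(\tau'g)=\theta(\tau')f(g)$ for $\tau'\in\Lambda$. The map $q\colon V^\tau\to\Omega$, $v\mapsto\nu\circ v$, is $\Gamma$-equivariant. The group $\Lambda_0$ acts freely on $\Omega$. By \eqref{socle}, all stabilizers of points of $\Omega$ lie in $\ker\psi$. Hence there is a function $D\colon\Omega\to\kappa^*$ with $D(gf)=\psi(g)D(f)$.

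Like every function on $\mu_p^N$, the function $D$ is a polynomial of degree less than $p$ in each variable. So some linear combination $Q\in M$ of the products $\prod_is_{k_i}(v(g_i))$ equals $(D\circ q)\Nm(s_0)$ on $V^\tau$. The projection of $Q$ to $M_\psi$ has the same restriction to $V^\tau$, so it has no zero there.
\end{proof}

For $Q_0\in M_1$ and $Q_1\in M_\psi$, define
\[
Z=\{(v,[w_0:w_1])\in V\times\P^1\mid w_1^nQ_0(v)=w_0^nQ_1(v)\}.
\]
Put $w=w_1/w_0$, and write $(g,\lambda)$ for the automorphism $(v,w)\mapsto(gv,\lambda w)$. It preserves $Z$ whenever $\lambda^n=\psi(g)$. We take
\[
\iota=(b,\zeta^{-n}),\qquad x=(a,1),\qquad h=(c,\zeta).
\]
These commute and have orders $n$, $n$, $n^2$, and $x_1=(abc^n,1)$.

\begin{lem}\label{free}
If $Q_0Q_1$ vanishes nowhere on $\Sigma$, then $Z$ satisfies \textup{(A)}.
\end{lem}

\begin{proof}
Let $n\nmid j$. We have $x_i^k\iota^j=(g,\zeta^{-nj})$, where $g=a^kb^j$ or $g=a^kb^{k+j}c^{nk}$. In both cases $g\ne1$. Moreover $\langle g\rangle\cap\langle c\rangle=1$, since a power of $g$ with trivial $a$-component has trivial $c$-component. So some power of $g$ lies in $\Lambda\setminus\Lambda_0$, and $V^g\subset\Sigma$. Since $\zeta^{-nj}\neq1$, a fixed point $(v,w)\in Z$ would have $w\in\{0,\infty\}$. Then $Q_0(v)Q_1(v)=0$ with $v\in\Sigma$, which is excluded.
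\end{proof}

\begin{lem}\label{acyclic}
Let $\kappa=\C$, and let $(\lambda_{i\chi})$, $Q_0$, $Q_1$ be general. Then $Z$ is integral and satisfies \textup{(B)}.
\end{lem}

\begin{proof}
The restrictions of $Q_0$ and $Q_1$ to $V$ are nonzero eigenvectors for distinct characters. So the fibers of $\pi\colon Z\to\P^1$ are anticanonical divisors of $V$. By Lemma \ref{forms} and Bertini's theorem, the fiber $Q_0=0$ is smooth and disjoint from $\Sigma$. The same then holds for all fibers over a dense open set $B\subset\P^1$. These fibers are connected, being ample. The divisor $Z\subset V\times\P^1$ has no vertical component, so it is integral.

Let $W$ be a fiber over $B$. It is a smooth anticanonical divisor in a Fano variety, so $h^i(W,\O_W)$ equals $1$ for $i=0,\dim W$ and vanishes otherwise. The dimension of $W$ is odd, and $b$ acts on $W$ without fixed points because $V^b\subset\Sigma$. By the holomorphic Lefschetz formula, $b$ acts trivially on $H^{\dim W}(W,\O_W)$. Hence it acts trivially on all holomorphic forms on $W$. Over $B$ we have exact sequences
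\[
0\to\Omega_B^1\otimes\pi_*\Omega^{i-1}_{Z/B}\to\pi_*\Omega^i_Z\to\pi_*\Omega^i_{Z/B}.
\]
The automorphism $(b,1)$ has finite order and is trivial on the outer terms, so it is trivial on the middle one.

A holomorphic form of positive degree on a resolution of $Y$ pulls back to a holomorphic form on a resolution of $Z$, invariant under $\iota$. We have just seen that it is invariant under $(b,1)$. It is therefore invariant under $(1,\zeta^{-n})$, which generates the Galois group of $\C(Z)/\C(V)$. So it descends to a holomorphic form on the Fano variety $V$, and is zero. Now (B) follows from Hodge symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
The spaces $M_1$ and $M_\psi$ have bases consisting of sums over orbits of monomials, with powers of $\zeta$ as coefficients. These bases are the same in all characteristics different from $p$. So the data $((\lambda_{i\chi}),Q_0,Q_1)$ are parametrized by an affine space over $\Z[1/p,\zeta]$. By properness, the condition that $Q_0Q_1$ has no zero on $\Sigma$ is open on this space. By Lemma \ref{forms}, it is nonempty in every characteristic different from $p$.

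Choose complex parameters that are algebraically independent over $K$. By Lemmas \ref{free} and \ref{acyclic}, we obtain a model of level $n$. A valuation of $K$ has a Gauss extension to the field generated by the parameters, for which they are units with algebraically independent residues. Extend it further to $\C$. If the residue characteristic is not $p$, the reduced parameters satisfy the open condition above. The extension is then good by Lemma \ref{free}.
\end{proof}

\section{An obstruction to $0$-cycles on twisted forms}\label{S3}

Let $U$ be a smooth connected curve with function field $F$. Let $T$ be a projective complex variety, and $\rho\colon\Gal_F\to\Aut(T)$ a continuous homomorphism with finite image. The \emph{twisted form} $T_\rho$ is the $F$-form of $T_{\overline F}$ on whose geometric points $\Gal_F$ acts by
\[
\sigma*y=\rho(\sigma)\sigma(y).
\]
If $T$ is smooth and $\rho$ factors through $\pi_1(U)$, then $T_\rho$ is the generic fiber of an isotrivial family over $U$. All isotrivial families arise in this way.

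\begin{lem}\label{fixed}
If an open subgroup of index $e$ in $\Gal_F$ fixes a point of $T(\C)$, then $I(T_\rho)$ divides $e$. If $T$ is $\O$-acyclic, then every automorphism of $T$ has a fixed point. In particular, an isotrivial family of $\O$-acyclic varieties over $\P^1$, $\A^1$ or $\mathbb G_m$ has a section.
\end{lem}

\begin{proof}
The orbit of the fixed point is a closed point of degree dividing $e$. An automorphism of an $\O$-acyclic variety has holomorphic Lefschetz number $1$. Over the three curves listed, the image of $\rho$ is cyclic.
\end{proof}

Now let $Z$ be a model of level $n$, and let $\rho\colon\pi_1(U)\to G$ be a continuous homomorphism. Let $y$ be a closed point of degree $e$ on $Y_\rho$. Choose lifts $z_1,\dots,z_e\in Z(\overline F)$ of its geometric points. Since $A$ acts freely, for each $\sigma\in\Gal_F$ there are a unique permutation $\pi$ and unique elements $\alpha_j\in A$ such that $\sigma*z_j=\alpha_jz_{\pi(j)}$. Put
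\[
\varphi_y(\sigma)=\alpha_1\cdots\alpha_e\in A .
\]
The twisted Galois action commutes with $A$. So $\varphi_y\colon\Gal_F\to A$ is a continuous homomorphism that does not depend on the lifts. It is the corestriction of the class of the torsor $Z_\rho\to Y_\rho$ at $y$.

We call $\sigma\in\Gal_F$ \emph{inertial for $Z$} if it lies in the inertia group of a valuation of $\overline F$ whose restriction to $\C$ is good for $Z$. We use the same word for the image of $\sigma$ in $H(U)$.

\begin{lem}\label{key}
Let $\sigma$ be inertial for $Z$, and assume that $\rho(\sigma)=x_i^k\alpha$ with $i\in\{0,1\}$, $k\in\Z$ and $\alpha\in A$. Then $\varphi_y(\sigma)=\alpha^e$. Moreover, $\varphi_y$ factors through $H(U)$.
\end{lem}

\begin{proof}
Consider a cycle of $\pi$, of length $l$, containing the index $j$. Let $\beta$ be the product of the $\alpha_{j'}$ over this cycle. Then $\sigma^l*z_j=\beta z_j$, that is,
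\[
x_i^{kl}\alpha^l\,\sigma^l(z_j)=\beta z_j .
\]
Reduce this equality at a valuation for which $\sigma$ is inertial. The points $z_j$ and $\sigma^l(z_j)$ have the same reduction, and monomial automorphisms commute with reduction. So $x_i^{kl}\alpha^l\beta^{-1}$ fixes a solution of the reduced equations of $Z$. As the valuation is good, $\beta=\alpha^l$. The product over all cycles of $\pi$ gives $\varphi_y(\sigma)=\alpha^e$.

An element of an inertia group at a closed point of $U$ is inertial for $Z$ and lies in $\ker\rho$. By what we have proved, it lies in $\ker\varphi_y$. So $\varphi_y$ factors through $\pi_1(U)$, and then through $H(U)$, since $A$ is an abelian $p$-group.
\end{proof}

Let $T\to Y$ be a $G$-equivariant projective resolution. The automorphism $h$ has a fixed point on $T$, and $\iota$ acts trivially on $T$. Since $x^n=1$, the index of $\langle h,\iota\rangle$ in $G$ divides $n$. By Lemma \ref{fixed},
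\begin{equation}\label{bounds}
I(Y_\rho)\mid I(T_\rho)\mid n
\end{equation}
for every $\rho\colon\pi_1(U)\to G$.

\begin{prop}\label{criterion}
Suppose that $\delta_0,\delta_1\in H(U)$ are inertial for $Z$ and that
\[
\delta_1=\delta_0+n\gamma,
\]
where $\delta_0,\gamma$ are part of a basis of $H(U)$. Then $I(T_\rho)=n$ for some $\rho\colon\pi_1(U)\to G$.
\end{prop}

\begin{proof}
Since $G$ is an abelian $p$-group, there is a homomorphism $\rho\colon H(U)\to G$ with $\rho(\delta_0)=x$ and $\rho(\gamma)=h$. Then $\rho(\delta_0)=x_0$ and $\rho(\delta_1)=xh^n=x_1\iota^{-1}$. For a closed point $y$ of degree $e$ on $Y_\rho$, Lemma \ref{key} gives
\[
\iota^{-e}=\varphi_y(\delta_1)=\varphi_y(\delta_0)\varphi_y(\gamma)^n=1 .
\]
So $n\mid e$, and we conclude by \eqref{bounds}.
\end{proof}

\section{Degenerations of curves and vanishing cycles}\label{S4}

Let $C$ be a smooth projective connected complex curve of positive genus. Choose a finitely generated field of definition $k\subset\C$, and let $K\subset\C$ be its algebraic closure. Then $H(C)$ is the $p$-adic Tate module of the Jacobian of $C_K$, and $\Gal(K/k)$ acts on it.

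Fix a prime $\ell\ne p$. An \emph{$\ell$-adic place} is a valuation $v$ of $K$ induced by an embedding $K\to\overline{\Q}_\ell$. Such places exist, and they are discrete on $k$. Let $\mathcal C$ be a semistable model of $C_K$ over the valuation ring of $v$. Let $P$ be a non-separating node of its special fiber, with local equation $ss'=\varpi$. The maximal pro-$p$ quotient of the fundamental group of the Milnor fiber
\[
M_P=\Spec(\O^{\mathrm{sh}}_{\mathcal C,P}\otimes K)
\]
is isomorphic to $\Z_p$, and is given by the $p$-power roots of $s$. We call the image $\delta\in H(C)$ of any generator a \emph{vanishing cycle at $v$}. By transport of structure, a conjugate of $\delta$ under $\Gal(K/k)$ is a vanishing cycle at a conjugate place.

We use three known facts. The first two are part of the description of the toric part of the Tate module and of the Picard--Lefschetz formula \cite[Exp.~IX, \S12 and Exp.~XV, \S3]{SGA7}. The third is Faltings' theorem for finitely generated fields \cite[Chapter VI]{FW}.
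\begin{enumerate}
\item[(V1)] $\delta\notin pH(C)$.
\item[(V2)] There is $\tau\in\Gal(K/k)$ such that $(\tau-1)^2=0$ on $H(C)\otimes\Q_p$ and $\delta\in(\tau-1)(H(C)\otimes\Q_p)$.
\item[(V3)] Every open subgroup of $\Gal(K/k)$ acts semisimply on $H(C)\otimes\Q_p$.
\end{enumerate}

\begin{lem}\label{inertial}
Let $\delta$ be a vanishing cycle at $v$. If $v$ extends to a valuation $v'$ of $\C$ that is good for a model $Z$, then $\delta$ is inertial for $Z$.
\end{lem}

\begin{proof}
Base change $\mathcal C$ to the valuation ring of $v'$. Take the branch of the special fiber at $P$ on which $s$ is a local parameter. The local ring at the generic point of the corresponding component is a valuation ring of $\C(C)$, with the same value group $\Delta$ as $v'$. Compose this valuation with the order of vanishing at $P$ on the branch. We get a valuation $w$ of $\C(C)$ that extends $v'$, is centered at $P$, and has value group $\Delta\times\Z$.

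Let $L$ be the fraction field of the strict henselization of $w$. Its absolute Galois group is the inertia group of an extension of $w$ to $\overline{\C(C)}$. The morphism $\Spec L\to C_K$ factors through $M_P$. Since $w(s)=(0,1)$, the element $s$ is not a $p$-th power in $L$. So the inertia group surjects onto the pro-$p$ fundamental group of $M_P$, and its image in $H(C)$ contains $\delta$.
\end{proof}

\begin{lem}\label{two}
Assume that $C$ has a vanishing cycle at an $\ell$-adic place, and let $r\ge1$. Then there are an integer $m\ge r$ and vanishing cycles $\delta_0,\delta_1$ at $\ell$-adic places such that $\delta_1=\delta_0+p^m\gamma$, where $\delta_0,\gamma$ are part of a basis of $H(C)$.
\end{lem}

\begin{proof}
Write $H=H(C)$, and let $\delta_0$ be the given vanishing cycle. Let $\Pi\subset\Gal(K/k)$ be the open subgroup acting trivially on $H/p^rH$. After replacing the element $\tau$ of (V2) by a power, we may assume $\tau\in\Pi$. Note that $\tau\delta_0=\delta_0$.

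We claim that $\Pi$ does not preserve the line $\Q_p\delta_0$. Otherwise, by (V3), this line would have a $\Pi$-stable complement. The image of $\tau-1$ would lie in that complement, and so could not contain $\delta_0$.

Choose $\sigma\in\Pi$ with $\sigma\delta_0\notin\Q_p\delta_0$. By (V1) we can write $H=\Z_p\delta_0\oplus H'$. Then $\sigma\delta_0=u\delta_0+p^m\gamma'$, where $u\equiv1\bmod p^r$, $m\ge r$ and $\gamma'\in H'\setminus pH'$. Take $\delta_1=u^{-1}\sigma\delta_0$ and $\gamma=u^{-1}\gamma'$.
\end{proof}

The next lemma is a weak form of resolution of nonsingularities \cite{Ta}. We recall the standard argument.

\begin{lem}\label{cover}
If $C$ has genus $g\ge2$, then some connected finite \'etale cover of $C$ has a vanishing cycle at an $\ell$-adic place.
\end{lem}

\begin{proof}
Fix an $\ell$-adic place. All finite \'etale covers of $C$ are defined over $K$, and we enlarge $k$ when necessary. Let $C_1\to C$ be the connected \'etale cover with group $D=(\Z/\ell)^{2g}$, and let $\overline C_1$ be its stable reduction.

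Suppose that $\overline C_1$ is smooth. The group $D$ acts faithfully on it, because automorphism schemes of stable curves are unramified. The quotient $\overline C_1/D$ has genus $g$, since $H^1(\overline C_1,\Q_p)^D=H^1(C_1,\Q_p)^D$. By Riemann--Hurwitz, $\overline C_1\to\overline C_1/D$ is \'etale. This is impossible, as a curve of genus $g$ in characteristic $\ell$ has $\ell$-rank at most $g$. So $\overline C_1$ is singular.

If its dual graph contains a cycle, we are done. Otherwise the graph is a tree with at least two leaves. Choose two leaves; by stability they have positive genus. Take a $\Z/p$-torsor over $\overline C_1$ that is connected over these two components and trivial over the others. The valuation ring is henselian, so the torsor lifts to an \'etale cover of the stable model. In the special fiber of this cover, the preimages of the two leaves are joined by $p$ disjoint paths. Hence there is a non-separating node.
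\end{proof}

\section{Proof of the main theorem}\label{S5}

The preceding sections give a family over an \'etale cover of $U$, whose index may be too large. The following lemma corrects both defects, by a Weil restriction followed by a symmetric power.

\begin{lem}\label{descend}
Let $U_1\to U$ be a finite \'etale morphism of connected curves. Let $T$ be an $\O$-acyclic variety with an action of a finite $p$-group $G$, and let $\rho\colon\pi_1(U_1)\to G$ satisfy $p^r\mid I(T_\rho)$, where $r\ge1$. Then there is an isotrivial family of $\O$-acyclic varieties over $U$ of index exactly $p^r$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $U_1\to U$. Inducing $\rho$ gives a homomorphism $\rho'\colon\pi_1(U)\to G\wr S_d$, and hence an action of $\pi_1(U)$ on $T^d$. The twisted form $R=(T^d)_{\rho'}$ is the Weil restriction of $T_\rho$. Over $\C(U_1)$ it maps to $T_\rho$, so $p^r\mid I(R)$.

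For $s\ge1$, let $T_s$ be an equivariant projective resolution of $\Sym^s(T^d)$ that is an isomorphism over the smooth open set of reduced cycles. We take $T_1=T^d$. By the K\"unneth formula and the rationality of quotient singularities, $T_s$ is $\O$-acyclic. Put $R_s=(T_s)_{\rho'}$.

We first show that $I(R_s)$ is a power of $p$. Let $q\ne p$ be a prime, and $G_q$ a Sylow $q$-subgroup of the image of $\rho'$. The stabilizer in $G_q$ of a factor of $T^d$ acts on that factor through the $p$-group $G$, hence trivially. So the fixed locus of $G_q$ on $T^d$ is a product of copies of $T$, one for each orbit of factors. It is infinite, since $T$ is not a point. Any $s$ distinct fixed points give a fixed point on $T_s$. By Lemma \ref{fixed}, $q\nmid I(R_s)$.

In particular, $I(R)=p^a$ with $a\ge r$. Take $s=p^{a-r}$. A closed point of degree $e$ on $R_s$ gives a $0$-cycle of degree $se$ on $R$. Thus $p^r\mid I(R_s)$.

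For the converse, let $\Pi$ be a Sylow pro-$p$ subgroup of $\Gal_F$. Over its fixed field, $R$ still has index $p^a$, and all closed points have $p$-power degree. So there is $y\in R(\overline F)$ whose stabilizer $\Pi_y$ has index $p^a$ in $\Pi$. Since $\Pi$ is pro-$p$, there is a subgroup $\Pi_y\subset\Pi'\subset\Pi$ with $[\Pi':\Pi_y]=s$. The orbit $\Pi'y$ is a reduced cycle of degree $s$. It defines a point of $R_s(\overline F)$ fixed by $\Pi'$, and $[\Pi:\Pi']=p^r$. Hence $R_s$ has a closed point of degree dividing $p^r$ over a finite extension of $F$ of degree prime to $p$. Therefore $I(R_s)=p^r$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge1$. Let $U$ be a hyperbolic curve, or an elliptic curve whose $j$-invariant is not integral over $\Z[1/p]$ for any prime $p\mid n$. Then there is an isotrivial family $X\to U$ of $\O$-acyclic varieties with $I(X_\eta)=n$.
\end{thm}

\begin{proof}
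The case $n=1$ is trivial. A fiber product of isotrivial families of $\O$-acyclic varieties is again such a family. The index of a product is a multiple of the index of each factor, and it divides the product of these indices. So we may assume $n=p^r$ with $r\ge1$.

We claim that $U$ has a connected finite \'etale cover $U_1$ whose smooth compactification $C$ has a vanishing cycle at an $\ell$-adic place, for some $\ell\ne p$. If $U$ is elliptic, the hypothesis gives a prime $\ell\ne p$ and an $\ell$-adic place at which $j$ is not integral. The reduction there is multiplicative, and we take $U_1=U$. If $U$ is hyperbolic, it has a finite \'etale cover whose compactification has genus at least two. We apply Lemma \ref{cover} to that compactification.

Lemma \ref{two} now gives $m\ge r$ and vanishing cycles $\delta_0$ and $\delta_1=\delta_0+p^m\gamma$ on $C$, with $\delta_0,\gamma$ part of a basis. Take a model $Z$ of level $p^m$ as in Proposition \ref{general}, for the field $K$ attached to $C$ in Section \ref{S4}. By Lemma \ref{inertial}, both $\delta_0$ and $\delta_1$ are inertial for $Z$. By Proposition \ref{criterion}, there is $\rho\colon\pi_1(C)\to G$ with $I(T_\rho)=p^m$. We restrict $\rho$ to $\pi_1(U_1)$ and apply Lemma \ref{descend}.
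\end{proof}

\section{Enriques surfaces and an example over $\Q$}\label{S6}

In this section $Z$ is the model \eqref{K3}, and $T$ is the Enriques surface of Proposition \ref{enr}.

\begin{thm}\label{ell}
Let $E$ be an elliptic curve with transcendental $j$-invariant, or the curve $y^2+y=x^3-x$. There is an isotrivial family $X\to E$ with fiber $T$ and $I(X_\eta)=2$.
\end{thm}

\begin{proof}
Take $p=2$ and $k=\Q(j)$. We need two properties: $j$ is non-integral at an $\ell$-adic place with $\ell\ge5$, and the image of $\Gal(K/k)$ in $\Aut(E[4])/\{\pm1\}$ contains $\mathrm{SL}_2(\Z/4)/\{\pm1\}$.

For transcendental $j$, the first property is clear, and the second is classical \cite[Theorem 6.6]{Sh}. The curve $y^2+y=x^3-x$ has discriminant $37$ and $j=2^{12}3^3/37$, so we can take $\ell=37$. By \cite{DD}, an elliptic curve over $\Q$ has surjective mod $4$ representation if its $2$-division polynomial is irreducible, neither its discriminant nor the negative of it is a square, and $j\ne-4t^3(t+8)$ for all $t\in\Q$. Here the $2$-division polynomial $4x^3-4x+1$ is irreducible, and the last condition holds because $j$ has $37$-adic valuation $-1$.

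By the first property there is a vanishing cycle $\delta_0$ at an $\ell$-adic place. Complete it to a basis $\delta_0,\gamma'$ of $H(E)$. By the second, some conjugate $\delta_1$ of $\pm\delta_0$ is congruent to $\delta_0+2\gamma'$ modulo $4$. Then $\delta_1=\delta_0+2\gamma$, where $\delta_0,\gamma$ is a basis. Both cycles are inertial for $Z$, by Proposition \ref{enr} and Lemma \ref{inertial}. Now apply Proposition \ref{criterion}.
\end{proof}

Over $\P^1$ we use three degenerations in place of two. They come from three primes, so no Galois conjugation is needed.

\begin{thm}\label{explicit}
The quotient of the surface \eqref{eq} by $(u,v_1,v_2,v_3)\mapsto(-u,-v_1,-v_2,v_3)$ is birational to an Enriques surface over $\Q(t)$. Over $\C(t)$, this Enriques surface has index $2$ and extends to a smooth family over $U=\A^1\setminus\{0,7,17\}$.
\end{thm}

\begin{proof}
We work in the chart $u_2=1$ of $Z$, with $u=u_0$ and $u_1=u^2$. Write $(a;s_1,s_2,s_3)$ for the automorphism that multiplies $u$ by $\sqrt{-1}^{\,a}$ and $v_i$ by $(-1)^{s_i}$. Then
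\[
h=(1;0,0,0),\quad\iota=(2;1,1,0),\quad x_0=(0;1,0,1),\quad x_1=(0;0,1,1),
\]
and $G$ consists of all $(a;s_1,s_2,s_3)$ with $s_1+s_2+s_3$ even.

Put $g_1=t_2t_3$, $g_2=t_1t_3$ and $g_3=t_1t_2$. For $\sigma\in\Gal_F$, let $\rho(\sigma)$ multiply $u$ by $f^{1/4}/\sigma(f^{1/4})$ and $v_i$ by $g_i^{1/2}/\sigma(g_i^{1/2})$. Since $g_1g_2g_3$ is a square, this defines a homomorphism $\rho\colon\pi_1(U)\to G$. Substituting $f^{1/4}u$ for $u$ and $g_i^{1/2}v_i$ for $v_i$ in \eqref{K3} shows that \eqref{eq} is an open subset of $Z_\rho$. The involution in the statement is $\iota$. So the minimal model of the quotient is an Enriques surface over $\Q(t)$ that becomes $T_\rho$ over $\C(t)$. By \eqref{bounds}, it remains to show that every closed point $y$ of $Y_\rho$ has even degree $e$.

The pairs $(t_1,t_2)$, $(t_1,t_3)$, $(t_2,t_3)$ become equal modulo $\ell=7$, $17$, $5$ respectively. In each case the remaining linear form has a different root modulo $\ell$. For such a pair $(t_j,t_k)$, extend the $\ell$-adic valuation to $\C$; by Proposition \ref{enr} the extension is good. Take its Gauss extension to $\C(t)$, and compose it with the order of vanishing at the common root of the reductions of $t_j$ and $t_k$.

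For the resulting valuation, $t_j$ and $t_k$ have the same value, which is not divisible by $2$, and the third linear form is a unit. So an inertia group above this valuation contains an element $\sigma_{jk}$ that multiplies $t_j^{1/4}$ and $t_k^{1/4}$ by $\sqrt{-1}$ and fixes the fourth roots of the third form. As $f=t_1t_2t_3^3$, we find
\[
\rho(\sigma_{12})=\iota,\qquad\rho(\sigma_{13})=x_0,\qquad\rho(\sigma_{23})=x_1 .
\]
By Lemma \ref{key}, $\varphi_y(\sigma_{12}\sigma_{13}\sigma_{23})=\iota^e$. On the other hand, $\varphi_y$ is a character of $\pi_1(U)$ of order at most two, so it factors through the Galois group of $F(\sqrt{t_1},\sqrt{t_2},\sqrt{t_3})/F$. The product $\sigma_{12}\sigma_{13}\sigma_{23}$ acts trivially on this field. Hence $\iota^e=1$, and $e$ is even.
\end{proof}

\section{The Hasse principle and the integral Hodge conjecture}\label{S7}

\begin{cor}\label{cor}
Let $X\to U$ be one of the families of Theorems \ref{main}, \ref{ell} and \ref{explicit}, of index $n$ and relative dimension $d$.
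\begin{enumerate}
\item $X_\eta$ has a rational point over the completion of $\C(U)$ at every point of the smooth compactification of $U$. So for $n>1$ the Hasse principle fails, both for rational points and for $0$-cycles of degree one.
\item If $U$ is projective, then $Z^{2d}(X)$ surjects onto $\Z/n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The absolute Galois group of a completion is procyclic. By Lemma \ref{fixed}, its image under the monodromy fixes a point of the fiber.

(2) This is the argument of \cite[Theorem 7.6]{CTV}. Since the fibers are $\O$-acyclic, $H^2(X,\O_X)=0$. So every class in $H^{2d}(X,\Z)$ is a Hodge class. By Wittenberg's appendix to \cite{OS} (Corollary A.7), the image of the push-forward $H^{2d}(X,\Z)\to H^0(U,\Z)=\Z$ contains $\chi(X_\eta,\O_{X_\eta})=1$. The algebraic classes map onto $n\Z$.
\end{proof}

\begin{rem}
The threefolds of Theorem \ref{ell} are \'etale quotients of the product of an Enriques surface and an elliptic curve. They have torsion canonical bundle, and the proof above shows that the integral Hodge conjecture fails on them even modulo torsion. On the untwisted products it holds modulo torsion \cite{BO}. Alexandrou \cite{A} has found threefolds with these two properties by a different method, as products of a bielliptic surface and an elliptic curve.
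\end{rem}

\begin{thebibliography}{GHMS}

\bibitem[A]{A} T.~Alexandrou, \emph{A surface with representable $\mathrm{CH}_0$-group but no universal zero-cycle}, arXiv:2602.13435.

\bibitem[BO]{BO} O.~Benoist and J.~C.~Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020), 27--35.

\bibitem[CS]{CS} P.~Colmez and J.-P.~Serre (eds.), \emph{Correspondance Grothendieck--Serre}, Soc. Math. France, 2001.

\bibitem[CT1]{CT1} J.-L.~Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O.~Gabber, Enseign. Math. 48 (2002), 127--146.

\bibitem[CT2]{CT2} J.-L.~Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, Manuscripta Math. 160 (2019), 561--565.

\bibitem[CTG]{CTG} J.-L.~Colliot-Th\'el\`ene and P.~Gille, \emph{Remarques sur l'approximation faible sur un corps de fonctions d'une variable}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, 2004.

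\bibitem[CTV]{CTV} J.-L.~Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012), 735--801.

\bibitem[DD]{DD} T.~Dokchitser and V.~Dokchitser, \emph{Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. 272 (2012), 961--964.

\bibitem[FW]{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, Aspects of Mathematics E6, Vieweg, 1984.

\bibitem[GHMS]{GHMS} T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 671--692.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[L]{L} G.~Lafon, \emph{Une surface d'Enriques sans point sur $\C((t))$}, C. R. Math. Acad. Sci. Paris 338 (2004), 51--54.

\bibitem[OS]{OS} J.~C.~Ottem and F.~Suzuki, \emph{An $\O$-acyclic variety of even index}, with an appendix by O.~Wittenberg, arXiv:2010.06079.

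\bibitem[P]{P} A.~Pieloch, \emph{Sections and unirulings of families over $\P^1$}, arXiv:2110.09494.

\bibitem[SGA7]{SGA7} A.~Grothendieck, P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I, II}, Lecture Notes in Math. 288 and 340, Springer, 1972--1973.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[S]{S} J.~Starr, \emph{A pencil of Enriques surfaces of index one with no section}, Algebra Number Theory 3 (2009), 637--652.

\bibitem[Ta]{Ta} A.~Tamagawa, \emph{Resolution of nonsingularities of families of curves}, Publ. Res. Inst. Math. Sci. 40 (2004), 1291--1336.

\bibitem[To]{To} B.~Totaro, \emph{On the integral Hodge and Tate conjectures over a number field}, Forum Math. Sigma 1 (2013), e4.

\end{thebibliography}

\end{document}
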